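# POWER TAILS OF THE ELECTRIC FIELD DISTRIBUTION IN 2D AND 3D SWISS-CHEESE MEDIA AT FINITE CONCENTRATION

Claude

*Autonomous unpublished manuscript*

*A conductor with Poisson distributed, freely overlapping insulating balls is studied in dimensions $d=2,3$, at any concentration below the percolation threshold of the holes. The probability that the local field exceeds $t$ is proved to be asymptotic to $A\,t^{-(2d+1)}$ with $0<A<\infty$. The amplitude $A$ is expressed exactly through the voltage across a closed neck. In the plane this covers the whole conducting phase, and the formula of Baskin and Entin is recovered as the dilute limit. In space the tail is also a power, produced by channels between three holes.*

### Introduction

Noise, weak nonlinearity and breakdown in a composite are governed by the rare places where the field is strong. Baskin and Entin [1] considered a conducting plane with random circular holes of radius $a$ and density $n$, in a mean field $F_0$. To second order in $n$ they obtained the probability density

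$$P(F)\simeq \frac{128}{3\pi}(\pi na^2)^2\,\frac{F_0^5}{F^6}. \tag{1}$$

They argued heuristically that the exponent persists at higher concentration, and that intersecting holes in three dimensions allow only an exponential tail.

Later rigorous work has treated two separate parts of the problem. Between two holes at distance $\delta$ the field can grow like $\delta^{-1/2}$ in the plane [2] and like $\delta^{(\sqrt2-2)/2}$ in space [3, 4]. Moment bounds for homogenization correctors are known for lattice percolation [5], for degenerate conductances [6], and for bounded holes that are kept apart [7]. To our knowledge, the tail of the field at a point has not been determined when holes may approach and overlap freely. We determine it here.

Let $d\in\{2,3\}$. The holes are closed unit balls centred at the points of a Poisson process $\eta$ of intensity $\lambda$, and $V$ is the complement of their union. We assume $0<\lambda<\lambda_c$, where $\lambda_c$ is the percolation threshold of the holes. Then $V$ has a unique unbounded component $V_\infty$. In the plane, $\lambda_c$ is also the threshold at which $V$ ceases to percolate [8].

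From now on $a$ denotes the conductivity, equal to $1$ in $V$ and to $\kappa\in(0,1]$ in the holes. Let $\nabla u_\kappa$ be the stationary gradient field with $\nabla\cdot a\nabla u_\kappa=0$ and mean $e$, where $|e|=1$. The field of the Swiss-cheese model is $F=\lim_{\kappa\to0}1_V\nabla u_\kappa$. We show below that this limit exists in mean square.

A *closed neck* $\nu$ is a set of $d$ unit vectors $\nu_i$ that lie in a hyperplane $\xi^\perp$, $|\xi|=1$, and whose convex hull contains $0$ in its interior relative to $\xi^\perp$. It is an antipodal pair if $d=2$ and an acute triangle if $d=3$. These are the bottlenecks of Feng, Halperin and Sen [9]. Put
$$T_\nu=\{y\in\xi^\perp:\ y\cdot\nu_i<1\text{ for all }i\}.$$
Writing $d$ centres as $c_i=z+R\nu_i$ defines a measure $\mu$ on closed necks by

$$\frac1{d!}\,dc_1\cdots dc_d=R^{d^2-d-1}\,dR\,dz\,\mu(d\nu). \tag{2}$$

For $d=2$ it is uniform with total mass $4\pi$, and $|T_\nu|=2$.

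Add to $\eta$ the holes centred at the $\nu_i$, and let $u$ be the resulting potential. The voltage across the neck is

$$U_\nu=\lim_{\tau\downarrow0}\,[u(\tau\xi)-u(-\tau\xi)] \tag{3}$$

if both sides of the neck belong to $V_\infty$, and $U_\nu=0$ otherwise. Finally, put $I_k=\int_{\mathbb R}(1+s^2)^{-k}ds$.

**Theorem.** *For $d\in\{2,3\}$ and $0<\lambda<\lambda_c$,*

$$\lim_{t\to\infty}t^{2d+1}\,\mathbb P(|F(0)|>t)=A_d(\lambda)\in(0,\infty), \tag{4}$$

*where*

$$A_d(\lambda)=\lambda^d\,\frac{2^{1-d}I_{2d(d-1)}}{(2d+1)\,I_{d-1}^{2d+1}}\int |T_\nu|\;\mathbb E|U_\nu|^{2d+1}\,\mu(d\nu). \tag{5}$$

*In the plane $A_2=\lambda^2\langle|U|^5\rangle/(4\pi^3)$, where the average is over $\eta$ and the orientation of the neck. Moreover $A_2(\lambda)/\lambda^2\to128\pi/15$ as $\lambda\to0$.*

Formal differentiation of the dilute limit gives exactly (1).

We first solve the local problem and then average over the positions of the holes. After that we bound the influence of the distant medium and prove that the amplitude is positive. We write $B_r=B(0,r)$, and $C$ denotes constants that may change from line to line.

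### Field among overlapping holes.

For a locally finite set of centres put $H(x)=\min_c(|x-c|^2-1)$, so that $V=\{H>0\}$. Call a point of $\{H=0\}$ *singular* if it lies in the convex hull of the centres at distance $1$ from it. It is then the centre of the smallest ball containing those centres, so singular points form a discrete set. Near every other point of $\{H=0\}$, the set $V$ is a Lipschitz epigraph.

A *potential* is a function $u$ on $V$ that is bounded and has finite energy on bounded sets, and satisfies $\int_V\nabla u\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(\mathbb R^d)$. Since points have zero capacity, every bounded $\psi\in H^1(V)$ of bounded support is an admissible test function. Hence $\nabla u=0$ outside $V_\infty$, and the maximum principle holds in $V_\infty\cap D$ for bounded open $D$, with data on $V_\infty\cap\partial D$. The symbol $\operatorname{osc}_Du$ means the oscillation over $V_\infty\cap D$.

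The distant medium enters through the following statement, whose proof is postponed.

**Proposition 1.** *Almost surely $F=\nabla u^\eta$ for a potential $u^\eta$. For every finite $S\subset B_8$, the configuration $\eta\cup S$ has a potential $u^{\eta\cup S}$, with unique gradient, such that*

$$\|\nabla(u^{\eta\cup S}-u^\eta)\|_{L^2(V(\eta\cup S))}+\operatorname{osc}_{B_{10}}u^{\eta\cup S}\le M(\eta). \tag{6}$$

*This gradient depends continuously on $S$, locally uniformly in $V$. For almost every $S$ it is the field $F$ of $\eta\cup S$.*

*The variable $M$ has all moments, uniformly for $\lambda\le\lambda_0<\lambda_c$. If no hole meets $B_{12}$, then $M\le C\|F\|_{L^2(B_{12})}$.*

The next estimate holds for any arrangement of holes. We use the method of Cheng and Yau [10]. Auxiliary functions that compensate a concave Neumann boundary appear in [11] and, for two balls, in [12]. Here the cutoff itself plays that role.

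**Lemma 2.** *Let $H(y)\ge\ell^2$. Then $V\cap B(y,\ell)$ is star-shaped about $y$. For any potential $u$ and any $x\in V$ with $|x-y|\le\ell/2$,*
$$|\nabla u(x)|\le C\ell^{-1}\operatorname{osc}_{B(y,\ell)}u .$$
*If $u>0$ in $V\cap B(y,\ell)$, then also $|\nabla\log u(x)|\le C/\ell$. The constant depends only on $d$.*

*Proof.* If a ray from $y$ crosses a hole, the distances to its entry and exit points have product at least $\ell^2$. So the ray cannot leave the hole inside $B(y,\ell)$, which proves star-shapedness. The first bound follows from the second, applied to $u-\inf u+\epsilon$. For the second we may assume $\inf u>0$.

Smooth the domain by setting $H_\beta=-\beta^{-1}\log\sum_c e^{-\beta(|x-c|^2-1)}$, with the sum over the holes meeting $B(y,\ell)$. (If there are none, the estimate is classical.) Then $H_\beta$ increases to the corresponding minimum, and $D^2H_\beta\le2\,\mathrm{Id}$. For large $\beta$ and $x\in B(y,0.9\ell)$ with $H_\beta(x)=0$,
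$$\nabla H_\beta(x)\cdot(y-x)\ge H_\beta(y)-|x-y|^2>(0.9\ell)^2-|x-y|^2 .$$
In particular this part of the boundary is smooth.

Let $u_\beta$ minimize the energy in $\{H_\beta>0\}\cap B(y,0.9\ell)$ with the values of $u$ on the sphere. (If $V$ does not reach the sphere, $u$ is constant there.) It lies between the bounds of $u$. Any limit of $u_\beta$ has the boundary values of $u$ and no greater energy, so $u_\beta\to u$.

Put $f=\log u_\beta$, $G=|\nabla f|^2$ and $\psi=(0.8\ell)^2-|x-y|^2$. Differentiating the Neumann condition $\nabla f\cdot\nabla H_\beta=0$ along $\nabla f$ gives $\nabla G\cdot\nabla H_\beta\ge-4G$ on the boundary. There we also have $\nabla\psi\cdot\nabla H_\beta>2\psi$. Thus $\psi^2G$ increases strictly into the domain wherever it is positive, and a positive maximum over $\{\psi\ge0\}$ must be interior.

At that maximum, $\Delta G\ge\frac2dG^2-2\nabla f\cdot\nabla G$ gives
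$$\tfrac2d\,\psi^2G\le8\ell\,\psi G^{1/2}+(4d+24)\ell^2 .$$
Hence $\psi G^{1/2}\le C\ell$. Let $\beta\to\infty$. ∎

In space, the current can go around the contact of two holes, and this gives an additional gain. The exponent $\sqrt2-1$ and the reduced equation below are due to [3, 4] for two disjoint holes. We need a version that allows overlap and a third hole. Write $\hat c=c/|c|$ and $p_c=|c|^2-1$.

**Lemma 3.** *Let $d=3$, $0\in V$ and $s\le r\le1$. Let two centres satisfy $p_{c_1},p_{c_2}\le s^2$ and $|\hat c_1+\hat c_2|\le s$. Suppose that at most one other hole meets $B_r$, and that its centre $c_3$ is at distance $\gamma\ge r$ from the line $\mathbb Rc_1$. Then every potential satisfies*
$$\operatorname{osc}_{B_s}u\le C(s/r)^{1/3}\operatorname{osc}_{B_r}u .$$

*Proof.* Take $\hat c_1$ as the third axis and write $x=(x',x_3)$. Put $\omega=c_3'/\gamma$ and $w=p_{c_3}/(2\gamma\varrho)$. If there is no third hole, put $\omega=0$ and $w=\infty$.

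We claim that for some $\beta\in(0,\frac12)$ and $K$,
$$\operatorname{osc}_{B_{\beta\varrho}}u\le\beta^{1/3}\operatorname{osc}_{B_\varrho}u\qquad\text{if } Ks\le\varrho\le r/K \text{ and } w\notin[1/K,2].$$
The excluded values of $\varrho\in[s,r]$ fill at most three intervals with bounded ratio of endpoints. So iterating the claim proves the lemma.

Suppose the claim fails for a given $\beta$ along a sequence with $K\to\infty$. Normalize $u$ so that its infimum and supremum on $V_\infty\cap B_\varrho$ are $0$ and $1$. Set $x=(\varrho X',\varrho^2X_3)$. In $B_\varrho$, the conditions for lying outside the three holes read
$$|X'|^2\mp2X_3>o(1),\qquad X'\cdot\omega<w+o(1).$$
Along a subsequence the domain therefore converges to $\{2|X_3|<|X'|^2,\ X'\in\Omega\}$, where $\Omega$ is the punctured unit disc or a half-disc.

Let $|X'|$ stay in a compact subinterval of $(0,1)$. Lemma 2 applies at $x$, with $\ell$ a small fixed multiple of $\varrho$ and $y=(x'-\ell\omega/4,0)$. The resulting star-shaped sets link this part of $V$ together, and it lies in $V_\infty$ because $V_\infty$ meets $B_{\beta\varrho}$. We obtain $|\nabla u|\le C/\varrho$ there, so $u$ varies by $O(\varrho)$ across the gap.

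Along a further subsequence, $u$ converges to a bounded function $v(X')$. The convergence is locally uniform in $0<|X'|<1$, up to the flat side of $\Omega$. Testing with functions of $X'$ gives
$$\int_\Omega|X'|^2\,\nabla v\cdot\nabla\psi=0,\qquad\psi\in C_c^\infty(\{0<|X'|<1\}).$$

In the half-disc case, extend $v$ by even reflection. The $k$-th angular mode has radial exponents $-1\pm\sqrt{1+k^2}$, and boundedness excludes the minus sign. So the oscillation of $v$ on $|X'|=\beta$ is at most $C\beta^{\sqrt2-1}$, with an absolute constant $C$. By the maximum principle the same bound holds for $\limsup\operatorname{osc}_{B_{\beta\varrho}}u$. For small $\beta$ this is a contradiction, since $\sqrt2-1>1/3$. ∎

### Potential distribution in a neck.

Place $d$ holes at $R\nu_i$, put $q=R^2-1$, and write $x=x_\perp+\tau\xi$. Then

$$|x-R\nu_i|^2-1=q+\tau^2+|x_\perp|^2-2R\,x_\perp\cdot\nu_i. \tag{7}$$

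Let $\Sigma_\tau$ be the set of points at height $\tau$, with $|x_\perp|$ below a small constant, that lie outside these holes. We call the union of the $\Sigma_\tau$ the *channel*.

For small $q$ and $\tau$, (7) shows that $\Sigma_\tau$ is empty if $q+\tau^2\le0$. Otherwise $\Sigma_\tau/(q+\tau^2)$ tends to $T_\nu/2$ as $q,\tau\to0$. This is uniform on compact sets of necks.

**Lemma 4.** *Fix $\nu$ and $L>0$. Almost surely the limit (3) exists, $|U_\nu|\le M$, and the following holds. Add to $\eta$ the neck with $q=q_1/t^2$, where $0<|q_1|<L^2$. Let $v_t$ be the volume of the part of the channel where $|\tau|\le L/t$ and $|F|>t$.*

*If $q_1<0$, then $t^{2d-1}v_t\to0$. If $q_1=\varepsilon^2$, then*
$$t^{2d-1}v_t\to 2^{1-d}|T_\nu|\int_{-L}^L(\varepsilon^2+s^2)^{d-1}\,1\Big\{\frac{|U_\nu|}{I_{d-1}}\frac{\varepsilon^{2d-3}}{(\varepsilon^2+s^2)^{d-1}}>1\Big\}\,ds .$$

*Proof.* If a hole of $\eta$ covers $0$, everything vanishes. Otherwise the holes of $\eta$ avoid a neighbourhood of $0$, and we work there.

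Apply Lemma 2 with $y=\tau\xi$ and $\ell^2=q+\tau^2$. Since $\Sigma_\tau\subset B(y,C\ell^2)$,

$$\sup_{\Sigma_\tau}|\nabla u|\le CM/\ell,\qquad\operatorname{osc}_{\Sigma_\tau}u\le CM\ell. \tag{8}$$

The current $\Phi=\int_{\Sigma_\tau}\partial_\tau u$ does not depend on $\tau$. For $q\le0$ it vanishes, by (8) with $\ell\to0$.

Let $m(\tau)$ be the mean of $u$ on $\Sigma_\tau$. The boundary of $\Sigma_\tau$ moves with normal velocity $O(|\tau|)$, and the ratio of its measure to $|\Sigma_\tau|$ is $O(\ell^{-2})$. The transport theorem and (8) give, for $q\ge0$,

$$m'(\tau)=\Phi/|\Sigma_\tau|+O(M). \tag{9}$$

For $q=0$, (8) and (9) show that $u(\pm\tau\xi)$ converges, with error $O(M\tau)$. This proves the statements about (3).

Let $\tau_1=L/t$ and let $D$ be the part $|\tau|<\tau_1$ of the channel. Green's formula and (8) give
$$\int_D|\nabla u|^2=\Phi\,[m(\tau_1)-m(-\tau_1)]+O(t^{2-2d}).$$
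For $q_1<0$ we have $\Phi=0$, so $v_t=O(t^{-2d})$.

For $q_1>0$ we have $\Phi=O(t^{3-2d})$ by (8). Using (9),

$$\int_D\Big|\nabla u-\frac{\Phi\,\xi}{|\Sigma_\tau|}\Big|^2=\int_D|\nabla u|^2-\Phi^2\int_{-\tau_1}^{\tau_1}\frac{d\tau}{|\Sigma_\tau|}=O(t^{2-2d}). \tag{10}$$

So, for any fixed $\delta>0$, the field differs from $\Phi\xi/|\Sigma_\tau|$ by more than $\delta t$ only on a volume $O(t^{-2d})$.

It remains to find $\Phi$. For fixed small $\tau_0$, as $q\downarrow0$,
$$\int_{-\tau_0}^{\tau_0}\frac{d\tau}{|\Sigma_\tau|}\sim\frac{2^{d-1}I_{d-1}}{|T_\nu|}\,q^{3/2-d}.$$
Suppose both sides of the closed neck lie in $V_\infty$. Integrate (9) over $[-\tau_0,\tau_0]$, let $q\downarrow0$ using the continuity in Proposition 1, and then let $\tau_0\downarrow0$. This gives
$$\Phi\,2^{d-1}I_{d-1}|T_\nu|^{-1}q^{3/2-d}\to U_\nu .$$

Suppose instead that one side lies in a bounded component. Almost surely $0$ is the only singular point of $\eta\cup\nu$, since any other requires a simplex with a Poisson vertex and circumradius exactly $1$. Away from $0$, that component is therefore at positive distance from the rest of $\{H\ge0\}$. For small $q$ it can exchange current only through the neck, so $\Phi=0$. The same limit thus holds with $U_\nu=0$.

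Substituting $\Phi$ and $|\Sigma_\tau|$ into (10) proves the lemma. ∎

### Distribution function of the field.

For a compact set $\mathcal K$ of closed necks, let $\mathcal N(\mathcal K,r)$ be the following event: the origin lies in the channel of some $d$ holes of $\eta$, with $\nu\in\mathcal K$, $|q|\le r^2$ and $|\tau|\le r$. We show that all other ways of producing a strong field are negligible.

Put $M_1=1+M(\eta\setminus B_8)$. The law of $\eta\setminus B_8$ is that of $\eta$ conditioned on an event of positive probability, so $M_1$ has all moments. It bounds $\operatorname{osc}_{B_{10}}u^\eta$ and is independent of $\eta\cap B_8$. Let $\mathbb P'$ denote probability conditional on $\eta\setminus B_8$.

**Lemma 5.** *We have $\mathbb P'(|F(0)|>M_1t)\le Ct^{-(2d+1)}$. For each $\epsilon>0$ there are $\mathcal K$ and $K$ such that*

$$\mathbb P'\big(|F(0)|>M_1t,\ \mathcal N(\mathcal K,K/t)^c\big)\le(\epsilon+o(1))\,t^{-(2d+1)}. \tag{11}$$

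*All constants, and the $o(1)$ as $t\to\infty$, are deterministic.*

*Proof.* Let $0\in V$. Call a dyadic scale $\ell$, below a small constant, *narrow* if some probability weights $\theta_i$ on centres $c_i\in B_3$ satisfy

$$\sum\theta_ip_{c_i}+\ell\,\Big|\sum\theta_ic_i\Big|<\ell^2. \tag{12}$$

By the minimax theorem, the minimum of the left side equals $\max_{|y|\le\ell/2}\min_i(p_{c_i}-2y\cdot c_i)$. Hence, if $\ell$ is not narrow, some $|y|\le\ell/2$ has $H(y)\ge\ell^2$, and Lemma 2 applies at $0$.

If no scale is narrow, then $|F(0)|\le CM_1$. Otherwise let $\ell$ be the smallest narrow scale. Then

$$|F(0)|\le C\ell^{-1}\operatorname{osc}_{B_\ell}u\le CM_1/\ell, \tag{13}$$

so only $\ell\le C/t$ matters.

Minimizing $\sum\theta_ip_{c_i}$ with $\sum\theta_ic_i$ fixed is a linear program with $d+1$ equality constraints. So we may take at most $d+1$ nonzero weights, ordered as $\theta_1\ge\theta_2\ge\cdots$. From (12) we get $\theta_2\ge1/C$, and
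$$p_{c_i}\le\ell^2/\theta_i,\qquad|\hat c_1+\hat c_2|\le C(\ell+\theta_3).$$
For $d=3$, if $\mathbf n$ is a unit normal to $c_1$ and $c_2$, we also get $\theta_3|\hat c_3\cdot\mathbf n|\le C(\ell+\theta_4)$.

We bound probabilities by expected numbers of tuples of centres, using $dc\le C\,dp\,d\hat c$ in $B_3\setminus B_1$. There are four cases.

*(i) $\theta_{d+1}>\ell$.* Let $\theta_3$ and $\theta_4$ have dyadic sizes $s$ and $s'$. The probability is at most
$$C\ell^4\cdot s\cdot\frac{\ell^2}{s}\quad(d=2),\qquad C\ell^4\cdot s^2\cdot\frac{\ell^2}{s}\cdot\frac{s'}{s}\cdot\frac{\ell^2}{s'}\quad(d=3).$$
Summing over $s$, $s'$ and $\ell\le C/t$ gives $O(t^{-2d-2}\log^2t)$.

*(ii) $d=2$ and $\theta_3\le\ell$.* The probability is at most $C\ell^5$, which sums to $Ct^{-5}$. The origin lies in the channel of $c_1,c_2$ with $|q|\le C\ell^2$ and $|\tau|\le C\ell$, so $\mathcal N$ occurs. This completes the planar case.

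*(iii) $d=3$ and $\theta_3\le\ell$.* The pair $c_1,c_2$ has probability at most $C\ell^6$. Let $r$ be the largest dyadic number in $[C\ell,1]$ for which Lemma 3 applies with $s=C\ell$. If there is none, take the smallest dyadic number in that range.

If $r<1$, then either two further holes meet $B_{2r}$, or one does and has $\gamma<2r$. So a given pair $(\ell,r)$ has probability at most $C\ell^6r^2$. On that event $|F(0)|\le CM_1\ell^{-1}(\ell/r)^{1/3}$. Now
$$\sum_{\ell\le r\le1}\ell^6r^2\big[\ell^{-1}(\ell/r)^{1/3}\big]^{15/2}=\sum_{\ell\le r\le1}\ell\,r^{-1/2}<\infty .$$
By Markov's inequality this case contributes $O(t^{-15/2})$.

*(iv) $d=3$ and $\theta_4\le\ell<\theta_3$.* Let $\theta_3$ have dyadic size $s$. The direction $\hat c_3$ lies in a band of width $C\ell/s$ around a great circle through $\pm\hat c_1$. The probability is at most
$$C\ell^4\cdot s^2\cdot\frac{\ell^2}{s}\cdot\frac{\ell}{s}=C\ell^7 .$$
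Requiring in addition that $\gamma\le b$, or that a fourth hole meets $B_b$, multiplies this bound by $Cb$.

Take $b=\sqrt s$. If neither additional event occurs, Lemma 3 and (13) give $|F(0)|\le CM_1s^{1/6}/\ell$, so that $\ell\le Cs^{1/6}/t$. The contribution of a given $s$ is therefore at most $C(s^{1/2}+s^{7/6})t^{-7}$. This is summable over dyadic $s$, which proves the first assertion.

Now fix a small $b$. The configurations with $s\le b$ or $\gamma\le b$ contribute at most $C(\sqrt b+b\log(1/b))t^{-7}$, which is below $\epsilon t^{-7}$ for suitable $b$.

In the remaining configurations the three weights are at least $b/2$ and $\gamma>b$. As $\ell\to0$, the triples $(c_1,c_2,c_3)$ accumulate on a compact set of closed necks, so their shapes lie in a compact set $\mathcal K$. Their plane passes within $C\ell$ of the origin, which gives $|\tau|\le C\ell$. Equation (7) at the origin, with $p_{c_i}\le C_b\ell^2$, then gives $|x_\perp|+|q|\le C_b\ell^2$. Hence $\mathcal N(\mathcal K,K/t)$ occurs for a suitable $K$. ∎

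*Proof of (4) and (5), apart from $A_d>0$.* Apply Lemma 5 with $t/M_1$ in place of $t$. Dominated convergence gives $\limsup t^{2d+1}\mathbb P(|F(0)|>t)<\infty$ and, for any $L$,
$$\limsup_{t\to\infty}t^{2d+1}\,\mathbb P\big(|F(0)|>t,\ \mathcal N(\mathcal K,L/t)^c\big)\le\epsilon\,\mathbb EM_1^{2d+1}+C\,\mathbb E[M_1^{2d+1};KM_1>L].$$

On $\mathcal N(\mathcal K,L/t)$ we may replace the probability by the expected number of channels containing the origin. Indeed, a second channel requires a further centre with $0<p_c\le Ct^{-2}$, so the error is $O(t^{-2d-3})$.

By the Mecke formula, (2) and stationarity, this expected number, restricted to $|F(0)|>t$, equals
$$\lambda^d\int_{\mathcal K}\mu(d\nu)\int_{|q|\le L^2/t^2}R^{d^2-d-1}\,\mathbb E\,v_t\,dR .$$
Here $t^{2d-1}v_t$ is bounded, and $t^2dR\sim\varepsilon\,d\varepsilon$ for $q=\varepsilon^2/t^2$. Apply Lemma 4, then let $L\to\infty$ and let $\mathcal K$ exhaust all closed necks.

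With $s=\varepsilon s'$, the limiting integral is
$$\int_0^\infty\!\varepsilon^{2d}d\varepsilon\int_{\mathbb R}(1+s'^2)^{d-1}\,1\Big\{\varepsilon<\frac{|U_\nu|}{I_{d-1}}(1+s'^2)^{1-d}\Big\}ds'=\frac{I_{2d(d-1)}}{2d+1}\Big(\frac{|U_\nu|}{I_{d-1}}\Big)^{2d+1}.$$
This gives (5), and $A_d<\infty$ by the first bound above. The planar formula follows from $I_1=\pi$ and $I_4=5\pi/16$. ∎

### Clusters of holes below the threshold.

We now prove Proposition 1. Bounding correctors by a variance inequality goes back to Gloria and Otto [13]. The use of Jensen's inequality and stationarity follows Marahrens and Otto [14]. The combination with hole filling in a degenerate medium is close to [6, 7].

We use three known facts.

- Below $\lambda_c$, the diameter of the cluster of holes at a point has an exponential tail [8, 15].
- For fixed $\kappa>0$, the local energy of $u_\kappa$ has all moments. Almost surely $u_\kappa$ is, up to a constant, the only solution for which $u-e\cdot x$ is sublinear in mean square [16, Chapters 3–4]. Hence changing $\eta$ in a bounded set changes $u_\kappa$ by a function of finite energy.
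- Let $\Lambda$ be a function of independent variables, and let $\Lambda^y$ result from resampling the $y$-th one. Then $\mathbb E|\Lambda-\mathbb E\Lambda|^{2k}\le C_k\,\mathbb E(\sum_y|\Lambda^y-\Lambda|^2)^k$ for $k\ge1$ [17, Theorem 2]. This extends to countably many variables by martingale convergence.

Write $u=u_\kappa$ and $J=a\nabla u$. A set as a subscript denotes the mean over it. The constants below are independent of $\kappa$ and of $\lambda\le\lambda_0$.

**A conducting shell around each point.** Choose $h\in(0,1)$ with $\lambda_0(1+h)^d<\lambda_c$. Let $D(x)$ be the union of $B(x,10)$ and all clusters of the open balls $B(c,1+h)$ that meet it. Put $Z(x)=2+\sup_{y\in D(x)}|y-x|$. This variable has an exponential tail and increases with $\eta$. Neither $D(x)$ nor $Z(x)$ depends on the centres in $B(x,8)$.

The boundary $\Gamma$ of the unbounded component of $\mathbb R^d\setminus\overline{D(x)}$ is connected, by unicoherence of $\mathbb R^d$. It is at distance at least $h$ from the holes. Let $N\subset V\cap B(x,Z)$ be the union of the balls of radius $h$ centred on a maximal $h/4$-separated subset of $\Gamma$. Chaining these at most $CZ^d$ balls gives

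$$\|f-f_N\|_{L^2(N)}\le CZ^d\|\nabla f\|_{L^2(N)}. \tag{14}$$

There is also a cutoff $\chi$, equal to $1$ inside $\Gamma$ and supported in $B(x,Z)$, with $|\nabla\chi|\le C1_N$.

Any solution is harmonic in $N$. By (14), interior estimates and the maximum principle,

$$\operatorname{osc}_{B(x,10)}u\le CZ(x)^d\|\nabla u\|_{L^2(N)}. \tag{15}$$

For $\kappa>0$ this bounds the oscillation over the whole ball. The same is true for potentials with $\kappa=0$, once we define $u$ on each component of $\mathbb R^d\setminus V_\infty$ to be one of its limiting values from $V_\infty$.

To separate $Z$ from the energy we use, for $f\ge0$,

$$\int_{B(z,Z)}f\le CZ^{d+1}\int(1+|x-z|)^{-d-1}f(x)\,dx. \tag{16}$$

**Large scales.** Put $j=d(3d+1)/2$. Call a lattice cube $Q$ of side $r$ *regular* if, over its lattice points, $Z\le r^{1/4}$ and the average of $Z^j$ is at most $1+\mathbb E_{\lambda_0}Z^j$. The variables $Z\wedge r^{1/4}$ have range of dependence $Cr^{1/4}$. Splitting into independent sublattices and using Rosenthal's inequality, $Q$ is irregular with probability $O(r^{-k})$ for every $k$.

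On a regular cube every solution satisfies

$$\int_Q|u-u_Q|^2\le Cr^2\int_{2Q}a|\nabla u|^2. \tag{17}$$

To see this, let $\omega(z)$ be the oscillation on $B(z,3)$. By (15) and (16), $\omega(z)^2\le CZ(z)^{3d+1}\mathcal E(z)$, where $\sum_{z\in Q}\mathcal E(z)\le C\int_{2Q}a|\nabla u|^2$. The discrete Sobolev–Poincaré inequality bounds the root mean square of $u-u_Q$ by $Cr(\operatorname{avg}\omega^s)^{1/s}$, with $s=2d/(d+2)$. Hölder's inequality then gives (17).

Call a scale $R\in4^{\mathbb N}$ regular if all lattice cubes in $B_{10R}$ of side at least $\delta R$ are regular. The small number $\delta$ is fixed below. Let $R_0$ be the scale from which on all scales are regular. It has all moments.

Put $W(R)=\int_{B_R}a|\nabla u|^2$. Apply Caccioppoli's inequality with a cutoff between $B_{2R}$ and $B_{3R}$, and use (17) on overlapping cubes covering that annulus. This gives, for some $\alpha\in(0,1)$ independent of $\delta$,

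$$W(R)\le C\,[W(4R)-W(R)],\qquad\text{so}\qquad W(R)\le4^{-\alpha}W(4R)\quad(R\ge R_0). \tag{18}$$

Next take a smooth cutoff $\zeta$ between $B_R$ and $B_{2R}$, and put $\Psi=(u-u_{B_{2R}})\nabla\zeta$. Then $W(R)\le-\int\Psi\cdot J$. Cover $B_{2R}$ by disjoint lattice cubes $Q$ of side $\lceil\delta R\rceil$. By (17),
$$\|\Psi\|_2^2\le CW(4R),\qquad\sum_Q\|\Psi-\Psi_Q\|^2_{L^2(Q)}\le C\delta^2W(4R).$$
Hence $W(R)\le C\delta W(4R)+CR^{d/2}W(4R)^{1/2}\max_Q|J_Q|$. We fix $\delta$ so small that
$$R^{-d}W(R)\le\tfrac12(4R)^{-d}W(4R)+C\max_Q|J_Q|^2 .$$

Let $R_*\ge R_0$ be the scale from which on $\max_Q|J_Q|\le2$. By the ergodic theorem $R^{-d}W(R)$ converges, so iteration gives $W(R_*)\le CR_*^d$. Iterating (18) downwards,

$$X:=W(4)\le CR_0\,R_*^{d-\alpha}. \tag{19}$$

**Concentration of the mean current.** Resample $\eta$ in the unit cube at $y\in\mathbb Z^d$, and denote the new objects by $a^y,u^y,J^y$. Given $g\in L^2$, let $w$ be the finite-energy solution of $\nabla\cdot a(\nabla w+g)=0$. Then $\int a|\nabla w|^2\le\|g\|_2^2$.

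Use the shell around $y$, which is common to both configurations. The equations for $u$, $u^y$ and $w$ give
$$\begin{aligned}\int g\cdot(J^y-J)&=\int\chi\,(a^y-a)\nabla u^y\cdot(\nabla w+g)\\&=\int\chi\,g\cdot J^y-\int(w-w_N)\nabla\chi\cdot J^y+\int(u^y-u^y_N)\nabla\chi\cdot(\nabla w+g).\end{aligned}$$
Put
$$Y_y=Z(y)^{3d+1}\int_{B(y,Z(y))}a^y|\nabla u^y|^2,\qquad f_y=Y_y^{-1/2}(J^y-J),$$
with $f_y=0$ if $Y_y=0$. By (14) and (16), $\sum_y\langle g,f_y\rangle^2\le C\|g\|_2^2$ for every $g$. In particular $\|f_y\|_2\le C$.

Let $Q$ have side $r$, and let $g_x=r^{-d}1_{x+Q}\,e_i$ for a coordinate vector $e_i$. Jensen's inequality and stationarity give
$$\mathbb E\Big(\sum_yY_y\langle g_0,f_y\rangle^2\Big)^k\le Cr^{-d(k-1)}\,\mathbb E\Big[Y_0^k\sum_y\langle g_{-y},f_0\rangle^2\Big]\le Cr^{-d(k-1)}\,\mathbb EY_0^k .$$
The resampled configuration has the law of $\eta$, so (16) and Hölder's inequality give $\|Y_0\|_k\le C\|X\|_{k+1}$. Since $|\mathbb EJ|\le1$, the moment inequality of [17] yields
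$$\mathbb P(R_*>R)\le CR^{-d(k-1)}\big(1+\|X\|_{k+1}^k\big).$$

Take any $k$ so large that $(k+2)(d-\alpha)<d(k-1)$. By (19) and Hölder's inequality,
$$\|X\|_{k+1}\le C\,\|R_*^{d-\alpha}\|_{k+2}\le C\big(1+\|X\|_{k+1}^{k/(k+2)}\big).$$
The left side is finite for $\kappa>0$. Therefore all moments of $X$ are bounded uniformly in $\kappa$.

**The insulating limit.** Put $\sigma_\kappa=\mathbb E\,a_\kappa|\nabla u_\kappa|^2$. For $\kappa'<\kappa$, the variational principle gives
$$\mathbb E\,a_{\kappa'}|\nabla u_\kappa-\nabla u_{\kappa'}|^2=\mathbb E\,a_{\kappa'}|\nabla u_\kappa|^2-\sigma_{\kappa'}\le\sigma_\kappa-\sigma_{\kappa'} .$$
So $1_V\nabla u_\kappa$ converges in mean square. Letting $\kappa'\to0$ in $\sigma_{\kappa'}\le\mathbb E\,a_{\kappa'}|\nabla u_\kappa|^2$ shows that the energy in the holes tends to $0$ with $\kappa$. By (15), the limit $F$ is the gradient of a potential. By Fatou's lemma and (16),
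$$M=CZ(0)^{2d}\|F\|_{L^2(B_{Z(0)})}$$
has all moments. If no hole meets $B_{12}$, then $Z(0)=12$.

Now add a finite set $S\subset B_8$, obtaining a conductivity $a'\le a$. For $\kappa>0$, let $u+v$ be the new solution, with $v$ of finite energy. Then
$$\int a'|\nabla v|^2=\int\chi(a-a')\nabla u\cdot\nabla v=-\int(v-v_N)\nabla\chi\cdot J-\int\chi\,a'\nabla u\cdot\nabla v .$$
By (14),
$$\|a'^{1/2}\nabla v\|_2\le CZ^d\|a^{1/2}\nabla u\|_{L^2(B_Z)} .$$
Together with (15), this shows that subsequential limits as $\kappa\to0$ are potentials satisfying (6).

Two such limits differ by a potential of finite energy. The first inequality in (18) holds for this difference at all large scales, since $S$ changes $Z$ at only finitely many lattice points. Its right side tends to $0$, so the difference has zero gradient. This proves uniqueness.

For almost every $S$ the limit is the field of $\eta\cup S$, by the Mecke formula. Finally, if $S_n\to S$, every subsequential limit of $u^{\eta\cup S_n}$ is a potential for $\eta\cup S$ that differs from $u^\eta$ by finite energy. Uniqueness therefore gives continuity. Proposition 1 is proved. ∎

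### Positivity of the amplitude and the dilute limit.

**An isolated neck.** Suppose that configurations $\eta_n$ have no holes in balls $B_{r_n}$, with $r_n\to\infty$. Suppose also that $\nabla u^{\eta_n}/k_n$ converges locally uniformly to a unit vector $e'$, for some $k_n>0$.

By (6), the functions $u^{\eta_n\cup\nu}/k_n$ converge, modulo constants, to the unique potential $u^*$ outside the $d$ holes with $\nabla u^*-e'\in L^2$. The error in (3) is $O(M\tau)$, so the voltages converge too. By linearity and reflection in $\xi^\perp$,

$$U_\nu(\eta_n)/k_n\to U_\nu^*\;e'\cdot\xi, \tag{20}$$

where $U^*_\nu$ is the voltage for $e'=\xi$.

We claim that $U_\nu^*>0$. For $e'=\xi$ we may take $u^*$ odd in $\tau$. The function $u^*-\tau$ is odd, harmonic near infinity and of finite energy, so it tends to $0$ there. The maximum principle gives $u^*>0$ for $\tau>0$. By the second bound of Lemma 2, $\inf_{\Sigma_{\tau_0}}u^*>0$ for small $\tau_0$. By the maximum principle again, this lower bound holds throughout the part $0<\tau<\tau_0$ of the channel, which proves the claim.

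In the plane, for holes centred at $\pm1$, the solution is $u^*=\operatorname{Im}\,\pi\cot(\pi/z)$, as in [1]. Hence $U^*=2\pi$.

**Positivity.** We must show that the situation of (20) can occur. The point is that a large region without holes is not screened from the field.

Take $\kappa>0$, remove all centres in $B_{R+1}$, and denote the new objects by primes. Thus $a'\ge a$, and $a'=1$ in $B_R$. Let $\hat u$ be the mollification of $u$ at unit scale. Then $\mathbb E\,J\cdot\nabla\hat u=\sigma_\kappa$. By (15) and (16),
$$1=|\mathbb E\nabla\hat u|\le C\sigma_\kappa^{1/2},$$
so $\sigma_\kappa\ge1/C$.

Put $\tilde u=\zeta\hat u+(1-\zeta)u$, where $\zeta$ is a cutoff between $B_{R+2}$ and $B_{R+3}$. Let $f=u'-\tilde u$ and $g=a'\nabla\tilde u-J$. The field $g$ is supported in $B_{R+3}$, and $\mathbb E|g|^2/a'\le C$ by (15). The equations for $u$ and $u'$ give
$$\int(a'\nabla f+g)\cdot\nabla f=0 .$$
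First, this implies $\mathbb E\int_{B_R}|\nabla u'|^2\le CR^d$.

Second, the integrand is everywhere at least $-|g|^2/(4a')$. In $B_R$ it is at least $J\cdot\nabla\hat u-\nabla u'\cdot(J+\nabla\hat u)$. Hence, for $1\le r<R$,
$$\sigma_\kappa|B_{R-r}|\le CR^{d/2}\Big(\mathbb E\int_{B_{R-r}}|\nabla u'|^2\Big)^{1/2}+CrR^{d-1}.$$
Taking $R$ to be a large fixed multiple of $r$ gives $\mathbb E\int_{B_{R-r}}|\nabla u'|^2\ge R^d/C$.

The law of the modified configuration has a bounded density with respect to that of $\eta$, so both bounds pass to $\kappa=0$. Compare them by averaging over balls $B(x,r)$ with $x\in B_{R-r}$, and use stationarity. For a constant $C$ independent of $r$, the event
$$\Big\{\text{no hole meets }B_r,\quad|B_r|^{-1}\int_{B_r}|F|^2<C|F(0)|^2\Big\}$$
then has positive probability. On this event, harmonicity gives $|\nabla F|\le C|F(0)|/r$ in $B_{r/2}$.

If $A_d=0$, then almost surely $U_\nu=0$ for $\mu$-almost every $\nu$. Choose such configurations $\eta_n$ in the events above, with $r_n\to\infty$, and put $k_n=|F(0)|$. Along a subsequence, (20) gives a nonzero limit for almost every $\nu$. This contradiction proves $A_d>0$.

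**Dilute limit in the plane.** We have
$$\mathbb E\,a|\nabla u-e|^2=\mathbb Ea-\sigma_\kappa\le1-\sigma_\kappa=(1-\kappa)\,\mathbb E[1_{V^c}\nabla u\cdot e].$$
Integrate the last expression over a unit square and apply the divergence theorem to the part occupied by holes. It is at most $C\,\mathbb E[n_0\operatorname{osc}u]\le C\lambda^{1/2}$, where $n_0$ is the number of holes meeting the square.

Hence, as $\lambda\to0$, any fixed ball is free of holes and $F$ is close to $e$ in it, with probability tending to $1$. By (20), $U_\nu\to2\pi\,e\cdot\xi$ in probability. The fifth moments converge because $|U_\nu|\le M$. The angular mean of $|e\cdot\xi|^5$ is $16/(15\pi)$, so
$$\frac{A_2}{\lambda^2}\to\frac{(2\pi)^5}{4\pi^3}\cdot\frac{16}{15\pi}=\frac{128\pi}{15}.$$
This completes the proof of the theorem. ∎

### Concluding remarks.

The tail of the field is $A_2t^{-5}$ in the plane and $A_3t^{-7}$ in space. The exponents do not depend on the concentration, and the many-hole problem enters only through one moment of the voltage across a closed neck. The exponential tail proposed in [1] for intersecting holes in space does not hold.

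It follows that $\mathbb E|F|^p$ is finite exactly when $p<2d+1$. The fourth moment, which measures the noise, is thus finite throughout the planar conducting phase, while the fifth diverges logarithmically at every concentration in that phase.

Three questions are left open. In space the conductor still percolates for a range of $\lambda\ge\lambda_c$, where our shell construction is unavailable. We have not determined the growth of $A_2$ near the threshold, for which [1] gives a scaling prediction. Finally, (4) concerns the integrated distribution, and we make no pointwise claim about its density.
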